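\documentclass[a4paper,12pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{cite}

\begin{document}

\begin{center}
{\bf A SHORT PROOF OF UNIFORM STABILITY FOR RECOVERING A CONVOLUTION INTEGRO-DIFFERENTIAL OPERATOR FROM ITS SPECTRUM}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\bf Abstract.} Buterin proved that the kernel $M$ of the operator $-y''+M*y'$ with Dirichlet conditions depends on the spectrum in a Lipschitz way on every ball, both in a weighted $L_2$-norm and in a weighted uniform norm. We give a short self-contained proof of both estimates, with an explicit constant. A recurrence turns the kernel of the characteristic function into a series in convolution powers of $M.$ In a suitable weighted norm, this series is a small perturbation of the identity, which yields the a priori bound and the two stability estimates at once. Neither transformation operators nor solvability theorems for nonlinear equations are needed.

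\bigskip
{\large\bf 1. Introduction}

\medskip
An inverse spectral problem is called uniformly stable if its solution satisfies a Lipschitz estimate with one constant on a whole bounded set of spectral data. The purpose of this note is to show that, for a convolution integro-differential operator, this property admits an elementary proof.

For the Sturm--Liouville operator, local stability goes back to Borg \cite{Bor} (see also \cite{FY}). Uniform estimates are due to Savchuk and Shkalikov \cite{SS} and Hryniv \cite{Hr}, and Bondarenko \cite{Bon} has recently obtained them for higher-order operators. For convolution perturbations of the Sturm--Liouville operator, local stability was proved by Yurko \cite{Yur}.

We write $f*g(x)=\int_0^x f(x-t)g(t)\,dt,$ and $f^{*\nu}$ stands for the convolution of $\nu$ copies of $f.$ Put
$$
\|f\|_p:=\|f\|_{L_p(0,\pi)}, \quad \|f\|_{p,\pi}:=\|(\pi-x)f(x)\|_p, \quad L_{2,\pi}:=\{f:\|f\|_{2,\pi}<\infty\}.
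$$
For a complex-valued $M\in L_{2,\pi},$ let ${\mathcal L}(M)$ be the boundary value problem
\begin{equation}\label{eq}
-y''+M*y'=\lambda y, \quad 0<x<\pi, \qquad y(0)=y(\pi)=0.
\end{equation}
Let $S(x,\lambda)$ solve this equation on $[0,\pi)$ with $S(0,\lambda)=0,$ $S'(0,\lambda)=1.$ It extends continuously to $x=\pi$ (see Section~2). The spectrum $\{\lambda_k\}_{k\ge1}$ of ${\mathcal L}(M)$ is the sequence of zeros, counted with multiplicity, of the characteristic function $\Delta(\lambda):=S(\pi,\lambda).$

\medskip
{\bf Inverse Problem 1.} Recover $M$ from the sequence $\{\lambda_k\}.$

\medskip
Buterin \cite{B07} showed that this problem has a solution, necessarily unique, exactly when $\lambda_k=(k+\varkappa_k)^2$ with $\{\varkappa_k\}\in l_2.$ In \cite[Theorem~5]{B21} he proved its uniform stability. To state that result, take a second problem ${\mathcal L}(\tilde M).$ Objects related to it carry a tilde, and $\hat\gamma:=\gamma-\tilde\gamma$ for any symbol $\gamma.$ Put
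$$
\varepsilon_k:=\frac{\lambda_k-k^2}k, \quad
\Lambda:=\|\{\hat\varepsilon_k\}\|_{l_2}=\sqrt{\sum_{k=1}^\infty\frac{|\lambda_k-\tilde\lambda_k|^2}{k^2}}, \quad
\Lambda_1:=\|\{\hat\varepsilon_k\}\|_{l_1}=\sum_{k=1}^\infty\frac{|\lambda_k-\tilde\lambda_k|}k,
$$
where $\Lambda_1$ may be infinite. Apart from the value of the constant, the following theorem is Buterin's.

\medskip
{\bf Theorem 1. }{\it Let $r>0$ and $M,\tilde M\in L_{2,\pi}.$ If $\|\{\varepsilon_k\}\|_{l_2}\le r$ and $\|\{\tilde\varepsilon_k\}\|_{l_2}\le r,$ then
$$
\|M-\tilde M\|_{2,\pi}\le C_r\Lambda, \qquad \|M-\tilde M\|_{\infty,\pi}\le C_r\Lambda_1,
$$
where $C_r=8\exp(6r+1600\,r^2e^{4r}).$}

\medskip
The proof in \cite{B21} follows the chain $\{\lambda_k\}\mapsto w\mapsto N\mapsto M.$ Here $w$ is the kernel in an integral representation of $\Delta,$ and $N$ is an auxiliary function that comes from the transformation operator constructed in \cite{B07}. The first step takes seven auxiliary propositions. The second rests on the theory of an abstract nonlinear equation by Buterin and Malyugina \cite{BM}, supplemented by resolvent estimates for the uniform norm. The third needs a lemma of its own. Later, the $L_2$-part of the first step was extended to sine-type functions \cite{B22}. A related operator with a potential was treated in \cite{B21b}, where the nonlinear equation is written for $M$ itself, implicitly through the transformation operator, and is solved by stepwise linearization.

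We keep from \cite{B07,B21} the idea of passing through $w,$ and simplify the rest in three ways. First, a recurrence gives $w$ as an explicit series in $M,$ so that $N$ and the transformation operator are not needed. Second, the Fourier coefficients of $w$ are compared by one telescoping inequality. The product formula for these coefficients is taken from \cite[Proposition~1]{B21}, and our comparison is closest to the proof of \cite[Theorem~7]{B22}. In both papers, the near factors are telescoped and the far ones are handled by logarithms; this splitting turns out to be unnecessary. Third, the series is estimated with an exponential weight. This device goes back to Bielecki \cite{Bi} and was applied to nonlinear convolution equations by Bukhgeim \cite{Buk} and by von Wolfersdorf and Janno \cite{WJ}. It works up to the singular point $x=\pi$ because $1-x/\pi$ is submultiplicative. Moreover, with the least admissible exponent, the stability estimate supplies its own a priori bound.

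None of the results cited above is used in the proof. Besides standard facts of real and Fourier analysis, we need only Hadamard's factorization theorem. The series for $w$ is derived in Section~2 (Lemma~1). Sections~3 and~4 give the stability of the maps $\{\lambda_k\}\mapsto w$ and $w\mapsto M$ (Lemmas~2 and~3), and Theorem~1 follows by composing them.

\bigskip
{\large\bf 2. A series for the characteristic function kernel}

\medskip
Introduce the linear operators
$$
T_\nu f(x):=\frac1{2\nu}\Big((\pi-x)f(x)+(\nu-1)\int_0^x f(t)\,dt\Big), \quad \nu\ge1.
$$

{\bf Lemma 1. }{\it For $M\in L_{2,\pi}$ and $\lambda=\rho^2,$ one has
\begin{equation}\label{Delta}
\Delta(\lambda)=\frac{\sin\rho\pi}\rho+\int_0^\pi w(x)\frac{\sin\rho x}\rho\,dx,
\end{equation}
where $w\in L_2(0,\pi)$ is given by
\begin{equation}\label{main}
w(\pi-x)=\frac{\pi-x}2\,v(x), \qquad v:=M+\sum_{\nu=2}^\infty T_2T_3\cdots T_\nu M^{*\nu},
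\end{equation}
and the series converges absolutely in $L_{2,\pi}.$}

\medskip
We first describe the norms in which (\ref{main}) will be estimated. For $a\ge0$ and $1\le p\le\infty,$ put
$$
[f]_{p,a}:=\|\omega_af\|_p, \qquad \omega_a(x):=\Big(1-\frac x\pi\Big)e^{-ax}.
$$
Then $\pi[f]_{p,a}\le\|f\|_{p,\pi}\le\pi e^{\pi a}[f]_{p,a}.$ For $M\in L_{2,\pi},$ dominated convergence shows that $[M]_{1,a}$ is continuous in $a$ and tends to zero as $a\to\infty.$

\medskip
{\bf Proposition 1. }{\it For all $a\ge0,$ $1\le p\le\infty$ and $\nu\ge1,$
\begin{equation}\label{young}
[f*g]_{p,a}\le[f]_{1,a}[g]_{p,a}, \qquad [f*g]_{\infty,a}\le[f]_{2,a}[g]_{2,a}, \qquad [T_\nu f]_{p,a}\le2[f]_{p,a}.
\end{equation}}

{\it Proof.} Since $1-\xi-\eta\le(1-\xi)(1-\eta)$ for $\xi,\eta\ge0,$ we have $\omega_a(x)\le\omega_a(x-t)\omega_a(t)$ for $0\le t\le x\le\pi.$ Hence $\omega_a|f*g|\le|\omega_af|*|\omega_ag|,$ and Young's inequality gives the first two estimates. In particular, $f\mapsto1*f$ has norm at most $[1]_{1,a}\le\pi.$ Multiplication by $\pi-x$ also has norm at most $\pi,$ so the norm of $T_\nu$ does not exceed $\pi/2.$ $\hfill\Box$

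\medskip
{\it Proof of Lemma 1.} Choose $a$ with $[M]_{1,a}<1/2.$ By (\ref{young}), the $[\,\cdot\,]_{2,a}$-norm of the $\nu$-th term in (\ref{main}) is at most $(2[M]_{1,a})^{\nu-1}[M]_{2,a},$ which proves the convergence.

Fix $\lambda$ and put $s(x):=\rho^{-1}\sin\rho x,$ $c(x):=\cos\rho x.$ Since $s=1*c$ and $S=1*S',$ variation of constants in (\ref{eq}) gives
$$
S=s+s*M*S'=s+(c*M)*S.
$$
This is a Volterra convolution equation with an integrable kernel, because
\begin{equation}\label{L1}
\big\||c|*|M|\big\|_1\le\|c\|_\infty\|M\|_{1,\pi}<\infty.
\end{equation}
Therefore, its successive approximations converge in $C[0,\pi],$ and
\begin{equation}\label{neumann}
\Delta(\lambda)=s(\pi)+\sum_{\nu=1}^\infty(s_\nu*M^{*\nu})(\pi), \qquad s_\nu:=s*c^{*\nu}, \quad s_0:=s.
\end{equation}
The factors may be regrouped in this way by (\ref{L1}) and Fubini's theorem.

The Laplace transform of $s_\nu,$ considered on $[0,\infty),$ is $F_\nu(z)=z^\nu(z^2+\lambda)^{-\nu-1}.$ Differentiation gives $2\nu F_\nu=-F_{\nu-1}'+(\nu-1)F_{\nu-1}/z,$ that is,
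$$
2\nu s_\nu(x)=xs_{\nu-1}(x)+(\nu-1)(s_{\nu-1}*1)(x), \quad \nu\ge1.
$$
Convolving with $f\in L_{2,\pi}$ and evaluating at $\pi,$ we get
$$
(s_\nu*f)(\pi)=(s_{\nu-1}*T_\nu f)(\pi).
$$
All the integrals converge absolutely, since each $s_\nu(x)$ is $O(x)$ as $x\to0.$ After $\nu$ such steps, the $\nu$-th term in (\ref{neumann}) becomes $(s*T_1T_2\cdots T_\nu M^{*\nu})(\pi).$ As $T_1$ is multiplication by $(\pi-x)/2,$ summation over $\nu$ yields (\ref{Delta}) and (\ref{main}). $\hfill\Box$

\bigskip
{\large\bf 3. Stability of recovering $w$ from the spectrum}

\medskip
{\bf Lemma 2. }{\it Under the hypotheses of Theorem~1,
$$
\|w\|_2,\ \|\tilde w\|_2\le2re^{2r}, \qquad \|\hat w\|_2\le2e^{6r}\Lambda, \qquad \|\hat w\|_\infty\le e^{6r}\Lambda_1.
$$}

{\it Proof.} We begin with the standard product formula
\begin{equation}\label{prod}
\frac{\rho\Delta(\lambda)}{\sin\rho\pi}=\prod_{j=1}^\infty\frac{\lambda_j-\lambda}{j^2-\lambda}
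=\prod_{j=1}^\infty\Big(1+\frac{j\varepsilon_j}{j^2-\lambda}\Big).
\end{equation}
Indeed, by (\ref{Delta}), the functions $\Delta(\lambda)$ and $\rho^{-1}\sin\rho\pi$ are entire in $\lambda$ of order at most $1/2.$ By Hadamard's theorem, each is a monomial times the product of $1-\lambda/\mu$ over its nonzero zeros $\mu.$ Since $\sum|\lambda_j/j^2-1|=\sum|\varepsilon_j|/j<\infty,$ this gives (\ref{prod}) up to a constant factor. The factor equals $1,$ because both sides tend to $1$ as $\lambda\to-\infty,$ by (\ref{Delta}) and dominated convergence.

Letting $\rho\to k$ in (\ref{Delta}) and (\ref{prod}), we find the sine coefficients of $w$:
$$
w_k:=\frac2\pi\int_0^\pi w(x)\sin kx\,dx=\frac2\pi k\Delta(k^2)=(-1)^{k+1}\varepsilon_kb_k, \quad
b_k:=\prod_{j\ne k}\Big(1+\frac{j\varepsilon_j}{j^2-k^2}\Big).
$$
Observe that
\begin{equation}\label{kern}
\frac j{|j^2-k^2|}\le\frac1{|j-k|}, \qquad \sum_{j\ne k}\frac1{|j-k|^2}\le\frac{\pi^2}3<4.
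\end{equation}
Thus $\sum_{j\ne k}|j\varepsilon_j/(j^2-k^2)|\le2r$ by the Cauchy--Schwarz inequality, and so $|b_k|\le e^{2r}.$ Parseval's equality $\|w\|_2=\sqrt{\pi/2}\,\|\{w_k\}\|_{l_2}$ now gives the bound for $w,$ and likewise for $\tilde w.$

For any summable complex sequences $\{x_j\}$ and $\{y_j\},$ replacing the factors one at a time shows that
$$
\Big|\prod_j(1+x_j)-\prod_j(1+y_j)\Big|\le\exp\Big(\sum_j(|x_j|+|y_j|)\Big)\sum_j|x_j-y_j|.
$$
Applying this to $\hat b_k,$ we obtain
$$
|\hat w_k|=|\hat\varepsilon_kb_k+\tilde\varepsilon_k\hat b_k|\le e^{4r}\big(|\hat\varepsilon_k|+|\tilde\varepsilon_k|d_k\big), \qquad
d_k:=\sum_{j\ne k}\frac{|\hat\varepsilon_j|}{|j-k|}.
$$
In view of (\ref{kern}), the Cauchy--Schwarz inequality gives $\sup_kd_k\le2\Lambda,$ and the triangle inequality in $l_2$ gives $\|\{d_k\}\|_{l_2}\le2\Lambda_1.$ Since $\|\{\tilde\varepsilon_k\}\|_{l_2}\le r,$ it follows that
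$$
\|\{\hat w_k\}\|_{l_2}\le e^{4r}(1+2r)\Lambda, \qquad \|\{\hat w_k\}\|_{l_1}\le e^{4r}(1+2r)\Lambda_1.
$$
It remains to use $1+2r\le e^{2r},$ Parseval's equality and $\|\hat w\|_\infty\le\|\{\hat w_k\}\|_{l_1}.$ $\hfill\Box$

\bigskip
{\large\bf 4. Stability of recovering $M$ from $w$}

\medskip
{\bf Lemma 3. }{\it Let $w$ and $\tilde w$ correspond to $M,\tilde M\in L_{2,\pi}$ by (\ref{main}). If $\|w\|_2\le R$ and $\|\tilde w\|_2\le R,$ then
$$
\|\hat M\|_{p,\pi}\le4e^{400R^2}\|\hat w\|_p, \quad p=2,\,\infty.
$$}

{\it Proof.} Consider any $a\ge0$ such that
\begin{equation}\label{small}
[M]_{1,a}\le\frac1{12}, \qquad [\tilde M]_{1,a}\le\frac1{12}.
\end{equation}
The difference $M^{*\nu}-\tilde M^{*\nu}$ is a sum of $\nu$ terms, each a convolution of $\hat M$ with $\nu-1$ factors equal to $M$ or $\tilde M.$ Hence (\ref{main}) and (\ref{young}) give
$$
[\hat v-\hat M]_{p,a}\le\sum_{\nu=2}^\infty\nu\Big(\frac2{12}\Big)^{\nu-1}[\hat M]_{p,a}=\frac{11}{25}[\hat M]_{p,a}.
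$$
If $[\hat M]_{p,a}$ is finite, as it always is for $p=1,2,$ we conclude that
\begin{equation}\label{key}
[\hat M]_{p,a}\le2[\hat v]_{p,a}=\frac4\pi\big\|e^{-ax}\hat w(\pi-x)\big\|_p.
\end{equation}
This holds for $p=\infty$ as well. Indeed, by (\ref{young}),
$$
[v-M]_{\infty,a}\le[M]_{2,a}^2\sum_{\nu=2}^\infty\frac{2^{\nu-1}}{12^{\nu-2}}<\infty,
$$
and similarly for $\tilde v-\tilde M,$ so $[\hat M]_{\infty,a}$ is finite whenever $[\hat v]_{\infty,a}$ is. From (\ref{key}) we get
$$
\|\hat M\|_{p,\pi}\le4e^{\pi a}\|\hat w\|_p, \quad p=2,\,\infty.
$$

Now let $a$ be the {\it least} nonnegative number satisfying (\ref{small}). It exists because both norms in (\ref{small}) are continuous in $a$ and tend to zero. It suffices to show that $\pi a\le400R^2,$ so assume $a>0.$ By minimality, one of the inequalities (\ref{small}) is then an equality, say the first. The pair $(M,0)$ also satisfies (\ref{small}), and (\ref{key}) for this pair with $p=1$ gives
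$$
\frac1{12}=[M]_{1,a}\le\frac4\pi\big\|e^{-ax}w(\pi-x)\big\|_1\le\frac{4R}{\pi\sqrt{2a}}.
$$
Thus $\pi a\le1152R^2/\pi\le400R^2.$ $\hfill\Box$

\medskip
{\it Proof of Theorem 1.} By the first assertion of Lemma~2, Lemma~3 applies with $R=2re^{2r}.$ Substituting the bounds for $\|\hat w\|_2$ and $\|\hat w\|_\infty$ from Lemma~2, we obtain both estimates with the stated constant $C_r.$ $\hfill\Box$

\begin{thebibliography}{99}

\bibitem{Bor} Borg G. Eine Umkehrung der Sturm--Liouvilleschen Eigenwertaufgabe, Acta Math. 78 (1946), 1--96.

\bibitem{FY} Freiling G., Yurko V.A. Inverse Sturm--Liouville Problems and Their Applications, NOVA Science Publishers, New York, 2001.

\bibitem{SS} Savchuk A.M., Shkalikov A.A. Inverse problems for Sturm--Liouville operators with potentials in Sobolev spaces: Uniform stability, Funct. Anal. Appl. 44 (2010), 270--285.

\bibitem{Hr} Hryniv R.O. Analyticity and uniform stability in the inverse singular Sturm--Liouville spectral problem, Inverse Problems 27 (2011), 065011.

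\bibitem{Bon} Bondarenko N.P. Uniform stability of higher-order inverse spectral problems, arXiv:2606.16718 (2026).

\bibitem{Yur} Yurko V.A. An inverse problem for integro-differential operators, Math. Notes 50 (1991), 1188--1197.

\bibitem{B07} Buterin S.A. On an inverse spectral problem for a convolution integro-differential operator, Results Math. 50 (2007), 173--181.

\bibitem{B21} Buterin S. Uniform stability of the inverse spectral problem for a convolution integro-differential operator, Appl. Math. Comput. 390 (2021), 125592. Statements are numbered as in arXiv:2001.09915.

\bibitem{BM} Buterin S., Malyugina M. On global solvability and uniform stability of one nonlinear integral equation, Results Math. 73 (2018), 117.

\bibitem{B22} Buterin S.A. On the uniform stability of recovering sine-type functions with asymptotically separated zeros, Math. Notes 111 (2022), 343--355; arXiv:2110.00526.

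\bibitem{B21b} Buterin S. Uniform full stability of recovering convolutional perturbation of the Sturm--Liouville operator from the spectrum, J. Differential Equations 282 (2021), 67--103; arXiv:2002.00477.

\bibitem{Bi} Bielecki A. Une remarque sur la m\'ethode de Banach--Cacciopoli--Tikhonov dans la th\'eorie des \'equations diff\'erentielles ordinaires, Bull. Acad. Polon. Sci. Cl. III 4 (1956), 261--264.

\bibitem{Buk} Bukhgeim A.L. Inverse problems of memory reconstruction, J. Inverse Ill-Posed Probl. 1 (1993), 193--205.

\bibitem{WJ} von Wolfersdorf L., Janno J. On a class of nonlinear convolution equations, Z. Anal. Anwend. 14 (1995), 497--508.

\end{thebibliography}

\end{document}
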